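\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\zeros}{\mathcal{Z}}
\newcommand{\tort}{\mathcal{T}}
\newcommand{\torf}{\mathcal{F}}
\newcommand{\torsione}{(\tort,\torf)}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\Eq}{Eq}

\begin{document}

\title[Normal and central extensions for torsion theories]{Normal and Central Extensions for Torsion Theories without Protoadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the normal and the central extensions of every torsion theory, pointed or not, that gives an admissible Galois structure on a Barr-exact protomodular category with a class of zero objects. An extension is normal precisely when its kernel is torsion-free and its kernel pair centralizes that of the reflection unit, and a similar criterion holds for central extensions. This removes two of the three hypotheses of a theorem of Cappelletti and Montoli, including protoadditivity, and we prove that the third one is necessary. We also characterize the protoadditive case and discuss examples in unitary rings, groups and vector spaces.
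\end{abstract}


\maketitle

\section{Introduction}

Torsion theories go back to \cite{Dickson} for abelian categories, and were developed in \cite{BG06} for homological ones. In that setting the reflection onto the torsion-free subcategory is semi-left exact. It therefore gives an admissible Galois structure in the sense of \cite{J90}, and one can ask what its normal and central extensions are. Such extensions have a torsion-free kernel, and the known descriptions rest on hypotheses that force a converse. In \cite{GR07} the torsion theory is quasi-hereditary. In \cite{EG15} the reflector is protoadditive. In \cite{EG13}, which concerns central extensions, every object is covered by a torsion-free one. Sufficient conditions are also given in \cite{GJ09}, together with group-theoretic counterexamples showing that normal extensions, central extensions and extensions with torsion-free kernel form different classes in general.

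Cappelletti and Montoli \cite{CM1} carried this study to a non-pointed context. They replace the zero object with a class $\zeros$ of zero objects, such as the quotients of the initial algebra in a variety with constants, and use the pretorsion theories of \cite{FFG}. Their main result, \cite[Theorem 4.17]{CM1}, concerns a torsion theory $\torsione$ in a Barr-exact protomodular category, subject to three conditions called (S), (M') and (P), the last being protoadditivity of the reflector. It states that, for a regular epimorphism $f$ with $\zeros$-kernel $K[f]$,
\begin{equation}\label{conclusion}
f \text{ is normal} \iff f \text{ is central} \iff K[f]\in\torf .
\end{equation}
The same hypotheses appear in the sequel \cite{CM2}, where they are combined with two further conditions, (M) and (N), to obtain iterated torsion theories. Protoadditivity is a severe restriction: for instance, it fails for every non-trivial torsion theory of groups.

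Our purpose is to describe normal and central extensions assuming only Condition (S). Write $\rho_A$ for the kernel pair of the reflection unit of $A$, and $[R,S]=\Delta$ when the equivalence relations $R$ and $S$ centralize each other. Our main result, Theorem \ref{main}, says that a regular epimorphism $f\colon A\to B$ is
\begin{itemize}
\item[-] normal if and only if $K[f]\in\torf$ and $[\Eq(f),\rho_A]=\Delta$;
\item[-] central if and only if $K[f]\in\torf$ and $[\Eq(f),q(\rho_E)]=\Delta$ for some regular epimorphism $q\colon E\to A$, which can be taken to be any projective presentation of $A$, if one exists.
\end{itemize}
Barr-exactness can be weakened here to the requirement that regular epimorphisms be of effective descent. In the Barr-exact case the remaining hypothesis is optimal: (S) is equivalent to the admissibility of the Galois structure, and also to the fact that central extensions have torsion-free kernel. The use of centralizing relations is modelled on the theory of central extensions for Birkhoff subcategories \cite{JK94,JK00}. For general torsion theories, the description above is, to our knowledge, new even in the pointed case.

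Section \ref{sec:prel} fixes the setting and collects some facts on equivalence relations. In Section \ref{sec:S} we characterize Condition (S) and show that it implies (M'). Section \ref{sec:galois} contains the main theorem. In Section \ref{sec:P} we prove that (S) and (P) hold together if and only if (N) and \eqref{conclusion} do, and that they imply (M). Section \ref{sec:ex} gives examples, among them a torsion theory for which \eqref{conclusion} holds although the reflector is not protoadditive.

\section{Preliminaries}\label{sec:prel}

Throughout the paper $\cat$ is a finitely complete, regular, protomodular category; our general reference is \cite{BB}. We argue with elements, as Barr's embedding theorem \cite{Barr} allows, so an element whose existence is asserted may be defined only after composing with a regular epimorphism. We write $\Eq(f)$ for the kernel pair of $f$ and $\Delta$ for the discrete equivalence relation.

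Protomodularity means that, when a split epimorphism is pulled back along an arrow, its section and the projection from the pullback to its domain are jointly extremal epimorphic. It implies that pullbacks reflect monomorphisms \cite[Lemma 3.1.20]{BB}. Hence \emph{a regular epimorphism is invertible as soon as one of its pullbacks is}. It also implies that $\cat$ is a Mal'tsev category \cite[Proposition 3.1.19]{BB}. Thus relations are difunctional, equivalence relations permute, and the direct image $v(\sigma)$ of an equivalence relation $\sigma$ along a regular epimorphism $v$ is an equivalence relation. The next two lemmas are standard.

\begin{lem}\label{classes}
Let $\alpha,\beta$ be equivalence relations on $A$ and let $x\colon X\to A$ be an arrow. If $x(u)\,\alpha\,a$ implies $x(u)\,\beta\,a$ for all $u\in X$ and $a\in A$, then $\alpha\leq\beta$.
\end{lem}

\begin{proof}
Pull back the first projection $\alpha\to A$, which is split by reflexivity, along $x$. Both the section and the projection from the pullback factor through the subobject $\alpha\cap\beta$ of $\alpha$. Hence $\alpha\cap\beta=\alpha$.
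\end{proof}

\begin{lem}\label{shift}
Let $g\colon P\to X$ and $v\colon P\to A$ be jointly monic, with $v$ a regular epimorphism. Every equivalence relation $\sigma\leq\Eq(g)$ satisfies $\sigma=\Eq(g)\cap v^{-1}(v(\sigma))$.
\end{lem}

\begin{proof}
The inclusion $\leq$ is clear. By permutability, $v^{-1}(v(\sigma))=\Eq(v)\,\sigma\,\Eq(v)$ is the composite of $\sigma$ and $\Eq(v)$. So, if $(w,w')$ belongs to the right-hand side, there is $w''$ with $w\,\sigma\,w''$ and $v(w'')=v(w')$. Since also $g(w'')=g(w)=g(w')$, we have $w''=w'$.
\end{proof}

Two equivalence relations $R,S$ on $A$ \emph{centralize each other} \cite{Smith,Ped,BG02} if there is an arrow $p\colon\{(x,y,z)\mid x\,R\,y\,S\,z\}\to A$ with $p(x,y,y)=x$ and $p(y,y,z)=z$. We then write $[R,S]=\Delta$. In a Mal'tsev category such a $p$ is a \emph{connector}; in particular \cite{BG02}
\begin{equation}\label{connector}
p(x,y,z)\,R\,z,\qquad p(p(x,y,z),z,w)=p(x,y,w).
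\end{equation}
We shall use the following facts (see \cite{BG02} and \cite[Proposition 47]{BGJ}):
\begin{itemize}
\item[(C1)] if $R\cap S=\Delta$, then $[R,S]=\Delta$;
\item[(C2)] if $[R,S]=\Delta$ and $S'\leq S$, then $[R,S']=\Delta$;
\item[(C3)] if $[R,S]=\Delta$ and $v$ is a regular epimorphism, then $[v(R),v(S)]=\Delta$.
\end{itemize}

By a \emph{regular epireflective subcategory} we mean a full, replete, reflective subcategory $\torf$ whose units $\eta_A\colon A\to\F(A)$ are regular epimorphisms. It is closed under limits and subobjects. We put $\rho_A=\Eq(\eta_A)$, and we say that an arrow with domain $A$ \emph{is the unit of $A$} if it coincides with $\eta_A$ up to an isomorphism. Every arrow $A\to B$ maps $\rho_A$ into $\rho_B$. A regular epimorphism $g\colon P\to X$ with $\Eq(g)\leq\rho_P$ is inverted by $\F$, since $\eta_P$ factors through it.

The reflector is \emph{semi-left exact} if it inverts the pullbacks of the units along arrows of $\torf$, and it has \emph{stable units} if it inverts all pullbacks of the units \cite{CHK}. In the latter case, for arrows $X\to W\leftarrow Y$ with $W\in\torf$,
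\begin{equation}\label{stable}
X\times_W Y\longrightarrow \F(X)\times_W\F(Y)\quad\text{is the unit of } X\times_W Y,
\end{equation}
because this arrow is a composite of two pullbacks of units and its codomain is in $\torf$.

We denote by $\Gamma$ the Galois structure given by the reflection and the class of all arrows; it is admissible exactly when $\F$ is semi-left exact. An arrow $f\colon A\to B$ is a \emph{trivial extension} if $\langle f,\eta_A\rangle\colon A\to B\times_{\F(B)}\F(A)$ is an isomorphism. It is a \emph{central extension} if its pullback along some effective descent morphism is trivial. It is a \emph{normal extension} if it is of effective descent and its pullback along itself is trivial. These definitions do not require admissibility. Effective descent morphisms are regular epimorphisms, and the converse holds if $\cat$ is Barr-exact \cite{JST}.

\begin{lem}\label{split}
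A split epimorphism $g\colon P\to E$ is a trivial extension if and only if $\Eq(g)\cap\rho_P=\Delta$.
\end{lem}

\begin{proof}
The condition says that $\langle g,\eta_P\rangle$ is a monomorphism, so it is enough to check that this arrow is always a regular epimorphism onto $E\times_{\F(E)}\F(P)$. Let $s$ be a section of $g$, and take an element $(e,\eta_P(w))$ of this pullback. From $\eta_E(e)=\eta_E g(w)$ we get $\eta_Ps(e)=\eta_Psg(w)$. The image of $\langle g,\eta_P\rangle$ contains $(e,\eta_Ps(e))$, $(g(w),\eta_Psg(w))$ and $(g(w),\eta_P(w))$. By difunctionality it contains $(e,\eta_P(w))$.
\end{proof}

We now recall the context of \cite[Section 2]{CM1}. A \emph{class of zero objects} is a full, posetal, monocoreflective subcategory $\zeros$ whose coreflector $\Z$ inverts monomorphisms. We write $\varepsilon_A\colon\Z(A)\rightarrowtail A$ for the counit. There is at most one arrow from a zero object to a given object, and every arrow into a zero object is a regular epimorphism. An arrow is \emph{$\zeros$-trivial} if it factors through a zero object, and $\zeros$-kernels and $\zeros$-cokernels are taken with respect to these arrows. The $\zeros$-kernel of $f\colon A\to B$ is the pullback
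\[\begin{tikzcd}
K[f] \arrow[r] \arrow[d,tail,"k"'] & \Z(B) \arrow[d,tail,"\varepsilon_B"] \\
A \arrow[r,"f"'] & B.
\end{tikzcd}\]
Hence, if $g$ is the pullback of $f$ along $X\to B$, then $K[g]=\Z(X)\times_{\Z(B)}K[f]$. A sequence of two arrows is \emph{exact} if the first is the $\zeros$-kernel of the second and the second is the $\zeros$-cokernel of the first.

\begin{defi}[\cite{FFG,CM1}]
A \emph{torsion theory} is a pair $\torsione$ of full, replete subcategories such that $\tort\cap\torf=\zeros$, all arrows from $\tort$ to $\torf$ are $\zeros$-trivial, and each object $A$ sits in an exact sequence $\T(A)\xrightarrow{t_A}A\xrightarrow{\eta_A}\F(A)$ with $\T(A)\in\tort$ and $\F(A)\in\torf$.
\end{defi}

In this situation $\torf$ is regular epireflective, with unit $\eta$. An object $A$ is in $\tort$ if and only if $\F(A)\in\zeros$, and it is in $\torf$ if and only if $\T(A)\in\zeros$. As $\zeros\subseteq\torf$, every $\zeros$-trivial arrow with domain $A$ factors through $\eta_A$.

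\begin{defi}[\cite{CM1}]
A torsion theory satisfies:
\begin{itemize}
\item[(S)] if, for $T\in\tort$ and $Z'\to\F(T)$ with $Z'\in\zeros$, the object $T'=Z'\times_{\F(T)}T$ is in $\tort$ and the projection $T'\to Z'$ is its unit;
\item[(M)] if, for each exact sequence $T\to A\to Q$ with $T\in\tort$, the induced arrow $T\to\Z(Q)$ is the unit of $T$;
\item[(M')] if (M) holds for the sequences $\T(A)\to A\to\F(A)$;
\item[(N)] if, for each arrow $f\colon A\to B$, the composite $\T(K[f])\to K[f]\to A$ is a $\zeros$-kernel;
\item[(P)] if $\F$ preserves pullbacks of split epimorphisms along arrows inverted by $\Z$.
\end{itemize}
\end{defi}

Conditions (S), (M) and (M') always hold when $\cat$ is pointed.

\section{Torsion Theories and Stable Units}\label{sec:S}

In \cite[Corollary 4.16]{CM1} the admissibility of $\Gamma$ is deduced from (S) and (M'). We show that, for Barr-exact categories, (S) alone is sufficient and also necessary. The argument goes through the following property, which makes no reference to zero objects.

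\begin{defi}
A regular epireflective subcategory $\torf$ satisfies \emph{Condition (D)} if, for all arrows $x\colon X\to W$ and $h\colon Y\to W$ such that $W$, $X$ and $X\times_WY$ are in $\torf$, the object $Y$ is in $\torf$.
\end{defi}

\begin{lem}\label{getD}
Condition (D) holds in each of the following cases:
\begin{itemize}
\item[(a)] $\torf$ is regular epireflective with semi-left exact reflector;
\item[(b)] $\torf$ is the torsion-free part of a torsion theory satisfying (S).
\end{itemize}
\end{lem}

\begin{proof}
Take $x$ and $h$ as in the definition.

(a) We follow the proof of \cite[Lemma 4.11]{CM1}. The arrow $h$ factors through $\eta_Y$, and $X\times_WY\to X\times_W\F(Y)$ is a pullback of $\eta_Y$ along an arrow of $\torf$. It is inverted by $\F$ and lies in $\torf$, so it is invertible. Therefore $\eta_Y$ is invertible.

(b) Put $T=\T(Y)$. Since $W\in\torf$, the arrow $ht_Y$ factors through $\eta_T$. Let $Z'=\Z(X\times_W\F(T))$, and pull $\eta_T$ back along $Z'\rightarrowtail X\times_W\F(T)\to\F(T)$. We obtain an arrow $\chi\colon T'\to Z'$ and monomorphisms
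\[T'\rightarrowtail X\times_WT\rightarrowtail X\times_WY,\]
so $T'\in\torf$. By (S), $\chi$ is the unit of $T'$, hence it is invertible. Then $\eta_T$ is invertible, so $T\in\zeros$ and $Y\in\torf$.
\end{proof}

\begin{lem}\label{regpb}
Let $\cat$ be Barr-exact, and let $\torsione$ be a torsion theory such that $\torf$ satisfies (D). Then $\F$ inverts the pullback of a unit along any regular epimorphism.
\end{lem}

\begin{proof}
Let $W=\F(A)$, let $x\colon X\to W$ be a regular epimorphism, and form the pullback
\[\begin{tikzcd}
P \arrow[r,"v"] \arrow[d,"g"'] & A \arrow[d,"\eta_A"] \\
X \arrow[r,"x"'] & W,
\end{tikzcd}\]
in which all arrows are regular epimorphisms. Put $\sigma=\Eq(g)\cap\rho_P$. Then $v(\sigma)\leq\rho_A$, so $\eta_A$ factors through $Y=A/v(\sigma)$.

The induced arrow $P\to X\times_WY$ is a pullback of $A\to Y$, hence a regular epimorphism. By Lemma \ref{shift} its kernel pair is $\sigma$, which is also the kernel pair of $\langle g,\eta_P\rangle$. So $X\times_WY$ is a subobject of $X\times\F(P)$ over $X$. Pulling back along $\varepsilon_X$, we see that $\Z(X)\times_WY$ is a subobject of $\Z(X)\times\F(P)\in\torf$.

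By (D), $Y\in\torf$, and therefore $v(\sigma)=\rho_A$. Thus $Y=W$ and $\sigma=\Eq(g)$. This means that $\Eq(g)\leq\rho_P$, so $\F(g)$ is invertible.
\end{proof}

\begin{lem}\label{stably}
Let $\torsione$ satisfy (S), and let $e\colon A\to Q$ be a regular epimorphism such that $K[e]\to\Z(Q)$ is the unit of $K[e]$. Then $\F$ inverts every pullback of $e$.
\end{lem}

\begin{proof}
Note that $K[e]\in\tort$. Let $g\colon P\to X$ be a pullback of $e$. Since $K[g]=\Z(X)\times_{\Z(Q)}K[e]$, Condition (S) shows that $K[g]\to\Z(X)$ is the unit of $K[g]$. If $u\in K[g]$ and $g(u)=g(w)$, then $w\in K[g]$ and $u\,\rho_{K[g]}\,w$, whence $u\,\rho_P\,w$. By Lemma \ref{classes}, $\Eq(g)\leq\rho_P$.
\end{proof}

For pointed categories, the stability of the units of a torsion theory is proved in \cite[Section 1]{EG15}. In the non-pointed case we have the following:

\begin{teo}\label{thmS}
Let $\cat$ be a Barr-exact protomodular category with a class $\zeros$ of zero objects. For a torsion theory $\torsione$, the following are equivalent:
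\begin{itemize}
\item[(a)] Condition (S) holds;
\item[(b)] $\F$ has stable units;
\item[(c)] $\Gamma$ is admissible;
\item[(d)] Condition (D) holds;
\item[(e)] $K[f]\in\torf$ for every regular epimorphism $f$ that is a central extension.
\end{itemize}
Moreover, these conditions imply (M').
\end{teo}

\begin{proof}
(b)$\implies$(c) is immediate, and Lemma \ref{getD} gives (a)$\implies$(d) and (c)$\implies$(d).

(d)$\implies$(a) An arrow $Z'\to\F(T)$ as in (S) is a regular epimorphism. By Lemma \ref{regpb} the projection $T'\to Z'$ is inverted by $\F$. So it is the unit of $T'$, and $T'\in\tort$.

(d)$\implies$(M') Put $T=\T(A)$ and $Z=\Z(\F(A))$. By Lemma \ref{regpb}, $\F$ inverts the projections of $A\times_{\F(A)}A$, so the arrow from this object to $\F(A)$ is its unit. The $\zeros$-kernel of that arrow is $T\times_ZT$, which is therefore in $\tort$. The two composites
\[T\times_ZT\rightrightarrows T\xrightarrow{\eta_T}\F(T)\]
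factor through the unit of $T\times_ZT$, whose codomain is a zero object. Hence they are equal, and $\eta_T$ factors through the regular epimorphism $T\to Z$. Conversely, $T\to Z$ factors through $\eta_T$. So it is the unit of $T$.

(d)$\implies$(b) We have just obtained (S) and (M'), so Lemma \ref{stably} applies to every unit.

(d)$\implies$(e) Let $g\colon P\to E$ be a pullback of $f\colon A\to B$ which is a trivial extension. Then
\[\Z(E)\times_{\Z(B)}K[f]=K[g]=\Z(E)\times_{\F(E)}\F(P)\in\torf,\]
and (D) gives $K[f]\in\torf$.

(e)$\implies$(d) Take $x\colon X\to W$ and $h\colon Y\to W$ as in (D), and consider the regular epimorphism $c\colon K[h]\to\Z(W)$. Its pullback along the regular epimorphism $\Z(x)$ has domain $\Z(X)\times_WY$, a subobject of $X\times_WY$. This pullback is thus an arrow of $\torf$, hence a trivial extension. So $c$ is central, and $K[h]=K[c]\in\torf$. Since $ht_Y$ is $\zeros$-trivial, $\T(Y)$ is a subobject of $K[h]$. Hence $\T(Y)\in\tort\cap\torf=\zeros$, and $Y\in\torf$.
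\end{proof}

\section{Normal and Central Extensions}\label{sec:galois}

Up to Proposition \ref{general} we use neither zero objects nor Barr-exactness. Instead we assume that:
\begin{itemize}
\item[(i)] every regular epimorphism of $\cat$ is an effective descent morphism;
\item[(ii)] $\torf$ is a regular epireflective subcategory satisfying (D);
\item[(iii)] every object of $\cat$ is the codomain of an arrow with domain in $\torf$.
\end{itemize}

\begin{defi}
An arrow $f\colon A\to B$ has \emph{torsion-free fibres} if $X\times_BA\in\torf$ for every arrow $X\to B$ with $X\in\torf$.
\end{defi}

\begin{lem}\label{onefibre}
If $X\times_BA\in\torf$ for one arrow $X\to B$ with $X\in\torf$, then $f$ has torsion-free fibres.
\end{lem}

\begin{proof}
Take $X'\to B$ with $X'\in\torf$. The object $X\times_BX'$ is a subobject of $X\times X'$, so it is in $\torf$. The pullback of $X'\times_BA\to X'$ along $X\times_BX'\to X'$ is a subobject of $(X\times_BA)\times X'$, so it is in $\torf$ as well. By (D), $X'\times_BA\in\torf$.
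\end{proof}

\begin{lem}\label{necessary}
Consider a pullback
\[\begin{tikzcd}
P \arrow[r,"v"] \arrow[d,"g"'] & A \arrow[d,"f"] \\
E \arrow[r,"d"'] & B
\end{tikzcd}\]
where $d$ is a regular epimorphism and $g$ is a trivial extension. Then $f$ has torsion-free fibres and $[\Eq(f),v(\rho_P)]=\Delta$.
\end{lem}

\begin{proof}
Choose $X\to E$ with $X\in\torf$. Then $X\times_BA\cong X\times_EP\cong X\times_{\F(E)}\F(P)$ is in $\torf$, and Lemma \ref{onefibre} applies. Since $g$ is trivial, $\Eq(g)\cap\rho_P=\Delta$, so $[\Eq(g),\rho_P]=\Delta$ by (C1). Since $d$ is a regular epimorphism, so is $v$, and $v(\Eq(g))=\Eq(f)$. We conclude by (C3).
\end{proof}

The next result is the core of the paper. It decides which covers of the domain of an extension make the extension trivial.

\begin{prop}\label{key}
Let $q\colon E\to A$ and $f\colon A\to B$ be regular epimorphisms. The pullback $g\colon P\to E$ of $f$ along $fq$ is a trivial extension if and only if $f$ has torsion-free fibres and $[\Eq(f),q(\rho_E)]=\Delta$.
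\end{prop}

\begin{proof}
We have $P=\{(e,a)\mid fq(e)=f(a)\}$, and $s=\langle 1_E,q\rangle$ is a section of $g$. Let $v\colon P\to A$ be the second projection.

$(\Longrightarrow)$ Since $q=vs$ and $s$ maps $\rho_E$ into $\rho_P$, we have $q(\rho_E)\leq v(\rho_P)$. The claim follows from Lemma \ref{necessary} and (C2).

$(\Longleftarrow)$ Let $p$ be the connector between $\Eq(f)$ and $q(\rho_E)$. For $(e,a)\in P$ and $(e,e')\in\rho_E$, the triple $(a,q(e),q(e'))$ is in the domain of $p$. We put
\[(e,a)\cdot(e,e')=\bigl(e',\,p(a,q(e),q(e'))\bigr).\]
This is an element of $P$, by the first property in \eqref{connector}. The identity $p(x,y,y)=x$ and the second property in \eqref{connector} give
\[(e,a)\cdot(e,e)=(e,a),\qquad \bigl((e,a)\cdot(e,e')\bigr)\cdot(e',e'')=(e,a)\cdot(e,e'').\]
We have thus defined an action of $\rho_E$ on $g$, that is, a descent datum for $\eta_E$. By (i), there is a pullback
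\[\begin{tikzcd}
P \arrow[r,"u"] \arrow[d,"g"'] & Y \arrow[d] \\
E \arrow[r,"\eta_E"'] & \F(E).
\end{tikzcd}\]
Choose $X\to E$ with $X\in\torf$. Then $X\times_{\F(E)}Y\cong X\times_EP\cong X\times_BA$, which is in $\torf$ because $f$ has torsion-free fibres. By (D), $Y\in\torf$, so $u$ factors through $\eta_P$. As $g$ and $u$ are jointly monic, we get $\Eq(g)\cap\rho_P=\Delta$. Hence $g$ is trivial, by Lemma \ref{split}.
\end{proof}

\begin{prop}\label{general}
Under assumptions (i)--(iii), let $f\colon A\to B$ be a regular epimorphism.
\begin{itemize}
\item[(a)] $f$ is normal if and only if it has torsion-free fibres and $[\Eq(f),\rho_A]=\Delta$.
\item[(b)] $f$ is central if and only if it has torsion-free fibres and $[\Eq(f),q(\rho_E)]=\Delta$ for some regular epimorphism $q\colon E\to A$.
\item[(c)] If $q_0\colon E_0\to A$ is a regular epimorphism with $E_0$ regular-projective, then one can take $q=q_0$ in (b).
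\end{itemize}
\end{prop}

\begin{proof}
(a) This is Proposition \ref{key} for $q=1_A$.

(b) Necessity is Lemma \ref{necessary}, with $v$ in the role of $q$. Sufficiency follows from Proposition \ref{key}, since $fq$ is an effective descent morphism.

(c) For any $q$ as in (b) we can write $q_0=qw$. The arrow $w$ maps $\rho_{E_0}$ into $\rho_E$, so $q_0(\rho_{E_0})\leq q(\rho_E)$, and (C2) applies.
\end{proof}

Returning to torsion theories, we obtain our main result.

\begin{teo}\label{main}
Let $\cat$ be a regular protomodular category with a class $\zeros$ of zero objects, in which regular epimorphisms are of effective descent (for instance, a Barr-exact one). Let $\torsione$ be a torsion theory satisfying Condition (S), and let $f\colon A\to B$ be a regular epimorphism. Then:
\begin{itemize}
\item[(a)] $f$ is a normal extension for $\Gamma$ if and only if
\[K[f]\in\torf\quad\text{and}\quad[\Eq(f),\rho_A]=\Delta;\]
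\item[(b)] $f$ is a central extension for $\Gamma$ if and only if there is a regular epimorphism $q\colon E\to A$ such that
\[K[f]\in\torf\quad\text{and}\quad[\Eq(f),q(\rho_E)]=\Delta.\]
If $A$ is a regular quotient of a regular-projective object, then any such presentation of $A$ can be used as $q$.
\end{itemize}
When $\cat$ is Barr-exact, (b) fails for every torsion theory that does not satisfy (S).
\end{teo}

\begin{proof}
Assumption (ii) holds by Lemma \ref{getD}, and (iii) holds because $\Z(B)\in\torf$ for every $B$. By Lemma \ref{onefibre}, applied to $\varepsilon_B$, the arrow $f$ has torsion-free fibres if and only if $K[f]\in\torf$. So (a) and (b) follow from Proposition \ref{general}. The last assertion is the implication (e)$\implies$(a) of Theorem \ref{thmS}.
\end{proof}

Together with Theorem \ref{thmS}, this determines the exact range of validity of \eqref{conclusion}.

\begin{cor}\label{exact range}
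Let $\cat$ be Barr-exact. A torsion theory satisfies \eqref{conclusion} for all regular epimorphisms if and only if it satisfies (S) and $[\Eq(f),\rho_A]=\Delta$ for every regular epimorphism $f\colon A\to B$ with $K[f]\in\torf$.
\end{cor}

In a variety, the description of central extensions needs no auxiliary cover.

\begin{cor}\label{varieties}
Let $\cat$ be a protomodular variety with at least one constant, and let $\torsione$ satisfy (S). Let $\mathcal V$ be the subvariety generated by $\torf$, and let $\nu_A$ be the least congruence on $A$ with $A/\nu_A\in\mathcal V$. A surjection $f\colon A\to B$ is central if and only if $K[f]\in\torf$ and $[\Eq(f),\nu_A]=\Delta$.
\end{cor}

\begin{proof}
Take a surjection $q\colon E\to A$ with $E$ free. Since $\torf$ is closed under products and subalgebras, every algebra of $\mathcal V$ is a quotient of one in $\torf$. By projectivity, every homomorphism from $E$ to an algebra of $\mathcal V$ factors through $\eta_E$. Hence $\rho_E=\nu_E$. Verbal congruences are preserved by surjective images, so $q(\rho_E)=\nu_A$.
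\end{proof}

\begin{oss}
Theorem \ref{main} also applies to non-exact categories such as that of topological groups, whose regular epimorphisms are of effective descent (see \cite{GR07}). Proposition \ref{general} is more general still. By Lemma \ref{getD}, under (i) it applies to every semi-left exact regular epireflection whose subcategory contains an initial object of $\cat$, whether or not it comes from a torsion theory.
\end{oss}

\section{Torsion Theories and Protoadditivity}\label{sec:P}

In this section $\cat$ is Barr-exact and has a class of zero objects. We locate Condition (P) with respect to the results above. In particular, we recover \cite[Theorem 4.17]{CM1} without (M'), together with a converse.

Let $f\colon A\to B$ be an arrow, with kernel pair $\pi_1,\pi_2\colon R\rightrightarrows A$. For any arrow $h\colon R\to H$ we put
\[\theta_h=\pi_2\bigl(\Eq(h)\cap\Eq(\pi_1)\bigr).\]
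This is an equivalence relation on $A$, contained in $R$. By Lemma \ref{shift}, whenever $f(b)=f(a)=f(a')$,
\begin{equation}\label{theta}
a\,\theta_h\,a'\iff h(b,a)=h(b,a').
\end{equation}

\begin{lem}\label{extend}
Let $\torsione$ satisfy (S). Let $f\colon A\to B$ be an arrow with $\zeros$-kernel $k\colon K\to A$, and let $R=\Eq(f)$.
\begin{itemize}
\item[(a)] If (N) holds, there is an equivalence relation $\theta\leq R$ with $k^{-1}(\theta)=\rho_K$.
\item[(b)] If (P) holds, then $\theta=\theta_{\eta_R}$ is such a relation.
\item[(c)] Given such a $\theta$, factor $f$ as $A\xrightarrow{e}Q=A/\theta\xrightarrow{m}B$. Then $K[m]\cong\F(K)$, the $\zeros$-kernel of $e$ is $kt_K$, and $\F$ inverts every pullback of $e$.
\end{itemize}
\end{lem}

\begin{proof}
By Theorem \ref{thmS}, we may use (M') and \eqref{stable}.

(a) The $\zeros$-kernel of $f\pi_1\colon R\to B$ is $K\times_{\Z(B)}K$. By \eqref{stable} its reflection is $\F(K)\times_{\Z(B)}\F(K)$. The zero part of this last object is the diagonal copy of $\Z(\F(K))$, because $\Z$ inverts the diagonal. So the torsion part of $K\times_{\Z(B)}K$ is
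\[T_2=\{(a,a')\in K\times K\mid \eta_K(a)=\eta_K(a')\in\Z(\F(K))\},\]
and, by (M'), the unit of $T_2$ is $(a,a')\mapsto\eta_K(a)$. By (N), $T_2=K[h]$ for some arrow $h\colon R\to H$.

Take $a\in\T(K)$ and $a'\in K$, and note that $(a,a)\in T_2$. If $a\,\theta_h\,a'$, then $h(a,a')=h(a,a)\in\Z(H)$ by \eqref{theta}. Hence $(a,a')\in T_2$, and $a\,\rho_K\,a'$. Conversely, if $a\,\rho_K\,a'$, then $(a,a)$ and $(a,a')$ are elements of $T_2$ identified by its unit. The restriction of $h$ to $T_2$ is $\zeros$-trivial, so $h$ identifies them too, and $a\,\theta_h\,a'$. Applying Lemma \ref{classes} twice to $t_K$, we get $k^{-1}(\theta_h)=\rho_K$.

(b) Consider $K'=\{(b,a)\in R\mid b\in\Z(A)\}$, which can be written in two ways:
\[K'=\Z(A)\times_AR=\Z(A)\times_{\Z(B)}K.\]
The first is the pullback of the split epimorphism $\pi_1$ along $\varepsilon_A$. So, by (P), the unit of $K'$ is $(b,a)\mapsto(b,\eta_R(b,a))$. By \eqref{stable}, applied to the second, this unit is also $(b,a)\mapsto(b,\eta_K(a))$.

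Now let $a,a'\in K$ satisfy $f(a)=f(a')$. Since $\Z(f)$ is a regular epimorphism, there is $b\in\Z(A)$ with $f(b)=f(a)$. Then \eqref{theta} gives
\[a\,\theta\,a'\iff\eta_R(b,a)=\eta_R(b,a')\iff\eta_K(a)=\eta_K(a').\]
Both $k^{-1}(\theta)$ and $\rho_K$ are contained in $k^{-1}(R)$, the latter because $K\to\Z(B)$ factors through $\eta_K$. So they coincide.

(c) The arrow $K\to K[m]$ is a pullback of $e$. It is thus a regular epimorphism with kernel pair $k^{-1}(\theta)=\rho_K$, that is, the unit of $K$. Since $\Z(K[m])=\Z(Q)$, we get $K[e]=K[\eta_K]=\T(K)$. By (M'), the arrow $K[e]\to\Z(Q)$ is the unit of $K[e]$, and Lemma \ref{stably} applies.
\end{proof}

\begin{prop}\label{implications}
For a torsion theory satisfying (S), Condition (P) implies (N), and (N) implies (M).
\end{prop}

\begin{proof}
The first implication follows from parts (b) and (c) of Lemma \ref{extend}. Assume (N), and let $T\xrightarrow{k}A\xrightarrow{q}Q$ be exact, with $T\in\tort$. By Lemma \ref{extend}(a) there is $\theta\leq\Eq(q)$ with $k^{-1}(\theta)=\rho_T$. The composite $T\to A\to A/\theta$ factors through $\F(T)\in\zeros$. So $A\to A/\theta$ factors through the $\zeros$-cokernel $q$, and $\theta=\Eq(q)$. The regular epimorphism $T\to\Z(Q)$ then has kernel pair $\rho_T$, which means that it is the unit of $T$.
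\end{proof}

For Birkhoff subcategories of semi-abelian categories, \cite[Proposition 5.4]{EG15} relates protoadditivity, under Condition (N), to the description of normal extensions by their kernels. The following is a counterpart for non-pointed torsion theories.

\begin{teo}\label{thmP}
Let $\cat$ be a Barr-exact protomodular category with a class $\zeros$ of zero objects. For a torsion theory $\torsione$, the following are equivalent:
\begin{itemize}
\item[(a)] Conditions (S) and (P) hold;
\item[(b)] Condition (N) holds, and \eqref{conclusion} holds for every regular epimorphism;
\item[(c)] Condition (S) holds, and $\F$ preserves all pullbacks of split epimorphisms.
\end{itemize}
\end{teo}

\begin{proof}
(a)$\implies$(b) Condition (N) holds by Proposition \ref{implications}. Normal extensions are central, and central ones have torsion-free kernel by Theorem \ref{thmS}. Let $f$ be a regular epimorphism with $K[f]\in\torf$, and put $R=\Eq(f)$ and $\theta=\theta_{\eta_R}$. By Lemma \ref{extend}(b), $\theta$ is discrete on $K[f]$. Since $\theta\leq R$, an element which is $\theta$-related to an element of $K[f]$ belongs to $K[f]$. So Lemma \ref{classes} gives $\theta=\Delta$. By \eqref{theta}, $\Eq(\pi_1)\cap\rho_R=\Delta$, and $f$ is normal by Lemma \ref{split}.

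(b)$\implies$(c) Condition (S) holds by Theorem \ref{thmS}. Let $f\colon A\to B$ be a split epimorphism, and write $f=me$ as in parts (a) and (c) of Lemma \ref{extend}. The arrow $m\colon Q\to B$ has a section $s$ and a torsion-free kernel, so it is normal. Suppose $(y,y')\in\Eq(m)\cap\rho_Q$. The images of $y$ and $y'$ under the monomorphism $\langle sm,1_Q\rangle\colon Q\to\Eq(m)$ are identified both by the first projection and by the unit of $\Eq(m)$. By normality they are equal, so $y=y'$. Hence $m$ is trivial, by Lemma \ref{split}.

For any arrow $X\to B$ we now have $X\times_BQ\cong X\times_{\F(B)}\F(Q)$. Since $\F$ inverts $e$ and its pullbacks, \eqref{stable} gives canonical isomorphisms
\[\F(X\times_BA)\cong\F(X\times_BQ)\cong\F(X)\times_{\F(B)}\F(Q)\cong\F(X)\times_{\F(B)}\F(A).\]

(c)$\implies$(a) is obvious.
\end{proof}

\begin{oss}
By Proposition \ref{implications}, in a Barr-exact category the four conditions (M), (N), (S), (P) considered in \cite{CM2} reduce to (S) and (P). Likewise, (M) can be omitted from the correspondence of \cite[Section 4]{CM1} between stable factorization systems and torsion theories satisfying (M), (N) and (S).
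\end{oss}

\section{Examples}\label{sec:ex}

The first two examples lie outside the scope of \cite[Theorem 4.17]{CM1}, and show that both commutator conditions in Theorem \ref{main} are needed. The last two concern the hypotheses of Theorem \ref{thmP}.

\subsection{Commutators in unitary rings}
Let $\cat$ be the category of unitary rings, whose zero objects are the quotients of $\mathbb Z$. In this example subrings need not contain $1$. For a subring $S$ of $A$, let $C(S)$ be the ideal of $S$ generated by the elements $xy-yx$ with $x,y\in S$. Call $S$ \emph{perfect} if $C(S)=S$. Homomorphic images of perfect subrings are perfect, and a commutative perfect subring is zero.

If $S$ is perfect, then $S=S^2=S^3$. By Andrunakievich's argument the ideal $I=ASA$ is perfect too: we have $S\subseteq C(I)$, whence $I=(AS)S(SA)\subseteq I\,C(I)\,I\subseteq C(I)$. So the sum $r(A)$ of all perfect ideals is a perfect ideal that contains every perfect subring. Moreover $r(A/r(A))=0$, because the preimage $S$ of this ideal satisfies $S=C(S)+r(A)=C(S)$. Put
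\[\torf=\{A\mid r(A)=0\},\qquad\tort=\{A\mid A=r(A)+\mathbb Z1\}.\]

\begin{prop}
The pair $\torsione$ is a torsion theory satisfying (S). A surjection $f\colon A\to B$, with $I=f^{-1}(0)$, is central if and only if $I$ contains no non-zero perfect subring. It is normal if and only if, in addition, $I\,r(A)=r(A)\,I=0$.
\end{prop}

\begin{proof}
Clearly $\tort\cap\torf=\zeros$, and arrows from $\tort$ to $\torf$ are $\zeros$-trivial. The ring $r(A)+\mathbb Z1$ is in $\tort$ and is the $\zeros$-kernel of $A\to A/r(A)$. An arrow which is $\zeros$-trivial on this ring annihilates $r(A)$, since zero objects are commutative. So we have a torsion theory. In the situation of (D), $h$ annihilates $r(Y)$, so $0\times r(Y)$ is a perfect subring of $X\times_WY$ and $r(Y)=0$. By Theorem \ref{thmS}, Condition (S) holds.

Every perfect subring of $K[f]=I+\mathbb Z1$ lies in $I$, which gives the meaning of $K[f]\in\torf$. A perfect subring of a free ring lies in every power of the augmentation ideal, so it is zero. Hence $\torf$ generates the whole variety, and $\nu_A=\Delta$. Finally, the congruences of two ideals $I,J$ centralize each other exactly when $IJ=JI=0$. We conclude by Theorem \ref{main} and Corollary \ref{varieties}.
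\end{proof}

For a field $\Bbbk$, take $A=M_2(\Bbbk[x]/(x^2))$. Its subring $M_2(\Bbbk)$ is perfect and contains $1$, so $r(A)=A$. The kernel of $A\to M_2(\Bbbk)$ is a non-zero ideal of square zero. This extension is therefore central but not normal, and (P) fails.

\subsection{Torsion theories of groups}
In a variety of groups Condition (S) is automatic. Theorem \ref{main} says that, for any torsion theory, a surjection $f\colon A\to B$ is normal if and only if its kernel is torsion-free and commutes with $\T(A)$.

In the variety of all groups, suppose that there are non-trivial groups $K\in\torf$ and $T\in\tort$. The projection $K\wr T\to T$ has torsion-free kernel $K^T$. This kernel does not commute with the subgroup $T\subseteq\T(K\wr T)$, so the projection is not normal. By Theorem \ref{thmP}, no non-trivial torsion theory of groups satisfies (P).

Next, consider the variety of groups of exponent dividing $6$. The groups generated by involutions and the groups of exponent dividing $3$ form a torsion theory, with $\T(A)$ generated by the cubes. Here $\torf$ is a subvariety, so $\nu_A=\rho_A$. The sign homomorphism $S_3\to\mathbb Z_2$ has a torsion-free kernel, which does not commute with $\T(S_3)=S_3$. By Corollary \ref{varieties} it is not central. This accounts for counterexamples of the kind given in \cite{GJ09}.

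\subsection{Bilinear maps}
Fix a field $\Bbbk$. Let $\cat$ be the category of pairs $(V,U)$ of vector spaces with a bilinear product $V\times V\to U$, the arrows being pairs of linear maps that preserve the product. It is equivalent to a variety of groups with multiple operators, so it is pointed, Barr-exact and protomodular. Let $VV$ be the span of all products. The classes $\tort=\{(V,U)\mid U=VV\}$ and $\torf=\{(V,U)\mid V=0\}$ form a torsion theory, with exact sequences
\[(V,VV)\longrightarrow(V,U)\longrightarrow(0,U/VV).\]
If $K[f]\in\torf$, then $\Eq(f)$ relates only elements with the same $V$-component. It follows that $p(x,y,z)=x-y+z$ preserves the product, and is a connector between $\Eq(f)$ and any equivalence relation. By Corollary \ref{exact range}, \eqref{conclusion} holds for all regular epimorphisms.

Now let $A=(\Bbbk x\oplus\Bbbk y,\Bbbk u)$, where $xy=u$ and the other products of basis vectors vanish. The projection $A\to(\Bbbk y,0)$ is split, with kernel $K=(\Bbbk x,\Bbbk u)$. We have $\F(A)=0$ and $\F(K)=(0,\Bbbk u)$, so (P) fails. Also $\T(K)=(\Bbbk x,0)$ is not a kernel in $A$, so (N) fails. Thus protoadditivity is not necessary for \eqref{conclusion}, and (N) cannot be omitted from Theorem \ref{thmP}(b).

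\subsection{Vector spaces with a base point}
Let $\cat$ be the category of pairs $(A,a)$, where $A$ is a vector space over $\mathbb F_2$ and $a\in A$. Its zero objects are $0$ and $(\mathbb F_2,1)$. Let $\torf$ consist of $0$ and the pairs with $a\neq0$. Let $\tort$ consist of the copies of $(\mathbb F_2,1)$ and the pairs with $a=0$. This is a torsion theory: $\F(A,a)$ is $(A,a)$ if $a\neq0$, and is $0$ otherwise.

For a $\zeros$-kernel $K$ in $(A,a)$, the object $\T(K)$ is $\Z(A,a)$ if $a\neq0$, and is $K$ otherwise. Conditions (M) and (N) follow at once. In the pullback of a split epimorphism along an arrow inverted by $\Z$, the four base points are either all zero or all non-zero, so (P) holds. However, $(\mathbb F_2,0)\to0$ pulls back to an arrow of $\torf$ along $(\mathbb F_2,1)\to0$. It is thus a central extension whose $\zeros$-kernel is not torsion-free. Hence (S) is not a consequence of (M), (N) and (P).

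\end{document}
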